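\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{claim}{Claim}
\newenvironment{verification}
 {\begin{proof}[Verification]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\title[Definably linear groups]{Involutions and Borel subgroups in definably
linear groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The Cherlin--Zilber conjecture predicts that every infinite simple group of
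finite Morley rank is algebraic. It is open even for \emph{definably linear}
groups, the definable subgroups of $\GL_n(k)$ where the field $k$, possibly
with extra structure, has finite Morley rank. Poizat \cite{Po01} settled the
linear case in positive characteristic. In characteristic zero, Borovik and
Burdges \cite{BB} found the following restrictions on a counterexample, of
which we give a short proof.

\begin{maintheorem}
Let $k$ be a field of finite Morley rank and characteristic zero, and let
$G\le\GL_n(k)$ be an infinite simple definable subgroup which is not Zariski
closed. Then $G$ contains no involution, and every Borel subgroup of $G$ is
its own normalizer.
\end{maintheorem}

The original proof starts from results of Poizat \cite{Po01} and Mustafin
\cite{Mu} on semisimplicity and conjugacy, and then treats $G$ as an abstract
group. It relies on the absence of involutions in connected groups of
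degenerate type \cite{BBC}, on the theorems of Burdges and Cherlin about
torality, Weyl groups and generation \cite{BC,BCgen}, and finally on
Bachmann's theorem. Deloro and Wiscons \cite{DW} gave a second proof that $G$
has no involutions. They replace Bachmann's theorem by the construction of a
projective $3$-space, Hilbert's coordinatization theorem and Borel's fixed
point theorem. They still use \cite{Po01,Mu,BBC,BC}, together with the theory
of decent tori. Both papers also cover certain abstract groups, which we do
not.

Our proof keeps the matrices throughout, and needs none of the results just
listed. It uses only the textbook material recalled in Facts \ref{f:rank}
and~\ref{f:alg}. There are three savings. First, one rank computation with
eigenspaces shows that the Borel subgroups are conjugate and cover the group;
this replaces all Sylow and torality theory. Second, the two conclusions come
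from a single induction, on the statement that Borel subgroups are
self-normalizing. Third, no abstract geometry has to be coordinatized. A
minimal counterexample has a factorization by ``Euler angles'', which forces
its Zariski closure to map onto $\SO_3(k)$, so its involutions already give
points of $\mathbb P^2(k)$.

Several ingredients adapt earlier ideas. The use of one-parameter subgroups
in Lemma \ref{l:unip} follows \cite{Po01}. Proposition \ref{p:cover} is a
linear form of the generic coset arguments of \cite{CJ,BBC,BC}, and contains
the conjugacy theorem of \cite{Mu} for our groups. Claim \ref{c:inv} is a
variant of the Weyl group arguments of \cite{CJ,BC}. The configuration in
Claims \ref{c:TI} and \ref{c:perp} is the one met in \cite{BB,DW}, and its
study goes back to Nesin \cite{Ne} and to Borovik and Poizat (see \cite{DW}
for the history). The final contradiction inside $\SO_3(k)\cong\PGL_2(k)$ also
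follows from \cite{Po01,MP}; we obtain it directly by a classical ruler
construction.

Section \ref{s:linear} reduces the problem to groups without unipotent
elements. Section \ref{s:cover} proves the covering property, and Section
\ref{s:main} carries out the induction.

\section{Linear groups without unipotent elements}\label{s:linear}

We fix a field $k$ of finite Morley rank and characteristic zero. A
\emph{Borel subgroup} of a definable group is a maximal definable connected
solvable subgroup. A definable subset of a group or coset is \emph{generic}
if it has full rank. We use freely that rank is additive, and that two generic
subsets of a connected group, or of a coset of one, must meet.

\begin{fact}[see \cite{BN,PoSG}]\label{f:rank}\leavevmode
\begin{enumerate}
\item The field $k$ is algebraically closed, and its only definable additive
subgroups are $0$ and $k$.
\item An infinite group of finite Morley rank has an infinite definable
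abelian subgroup. Hence a Borel subgroup has finite index in its normalizer.
\end{enumerate}
\end{fact}

\begin{fact}[see \cite{Hu}]\label{f:alg}\leavevmode
\begin{enumerate}
\item Irreducible constructible subsets of $\GL_n(k)$ containing $1$ generate
a closed connected subgroup.
\item A connected linear algebraic group is triangularizable if it is
solvable, and is a torus if it has no nontrivial unipotent element.
\item In a simple algebraic group, the elements whose connected centralizer is
a maximal torus contain a dense open set.
\end{enumerate}
\end{fact}

The Zariski closure of a definable connected group is connected, since closed
subgroups are definable. We shall work with the following class of groups.

\begin{hypothesis}\label{h}
$G$ is a definable connected subgroup of some $\GL_n(k)$, and $1$ is its only
unipotent element.
\end{hypothesis}

For a unipotent matrix $u$ and $\lambda\in k$, put
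$u^\lambda=\exp(\lambda\log u)$. This is a polynomial in $\lambda$.

\begin{lemma}\label{l:unip}
A definable linear group containing a unipotent element $u$ contains every
$u^\lambda$. The group in the main theorem satisfies Hypothesis \ref{h}.
\end{lemma}

\begin{proof}
The $\lambda$ for which $u^\lambda$ lies in the group form a definable additive
subgroup containing $1$, which must be $k$. An infinite simple definable group
is connected. If it contains a unipotent $u\ne1$, then it is generated by the
conjugates of $\{u^\lambda:\lambda\in k\}$, and so is closed by Fact
\ref{f:alg}(1).
\end{proof}

From now on $G$ satisfies Hypothesis \ref{h}, and hence so do its definable
connected subgroups.

\begin{lemma}\label{l:abelian}
The Borel subgroups of $G$ are abelian. An abelian subgroup of $G$ meets each
conjugacy class in a finite set, and has finitely many elements of each finite
order.
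\end{lemma}

\begin{proof}
Borel subgroups and abelian subgroups are triangularizable. As there are no
nontrivial unipotent elements, taking the diagonal embeds such a subgroup in
$(k^\times)^n$. In particular, only finitely many of its elements have a given
list of eigenvalues.
\end{proof}

For a definable subgroup $K\le G$, let $\Ad_K$ denote its action by
conjugation on its own linear span in $M_n(k)$. The kernel of $\Ad_K$ is
$Z(K)$. We write $a=a_sa_u$ for the Jordan decomposition in $\GL_n(k)$.

\begin{lemma}\label{l:Ad}
The group $\Ad_K(K)$ has no nontrivial unipotent element. Consequently
$G/Z(G)\cong\Ad_G(G)$ satisfies Hypothesis \ref{h}, and $C_G(a_s)=C_G(a)$ for
all $a\in G$.
\end{lemma}

\begin{proof}
Let $u\in\Ad_K(K)$ be unipotent and let $g\in K$. By Lemma \ref{l:unip},
$f(\lambda)=g^{-1}u^\lambda(g)$ is a polynomial map from $k$ into $K$, with
$f(0)=1$. By Fact \ref{f:alg}, its image generates a torus. Diagonalize this
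torus. The diagonal entries of $f$ are then polynomials without zeros, so $f$
is constant and $u(g)=g$. Thus $u=1$.

Now take $K=C_G(a_s)$, which contains $a$. On the span of $K$, the element $a$
acts as $a_u$ does, so it acts unipotently, and therefore trivially. Hence
$C_G(a_s)\le C_G(a)$. The reverse inclusion holds because $a_s$ is a
polynomial in $a$.
\end{proof}

\section{Covering by Borel subgroups}\label{s:cover}

Fix a Borel subgroup $T$ of $G$.

\begin{proposition}\label{p:cover}
Let $a\in G$, and let $S$ be a Borel subgroup of $C_G(a)$. Then $a\in S$, and
$S$ is conjugate to $T$.
\end{proposition}

\begin{proof}
The group $A=\langle a\rangle S$ is abelian, so $k^n$ is a direct sum of
generalized weight spaces $V_\chi$, for finitely many distinct characters
$\chi$ of $A$. For $y\in A$, the matrix $y_s$ acts on $V_\chi$ as the scalar
$\chi(y)$. Let $X(a,S)$, or just $X$, be the definable set of $x\in aS$ at
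which these characters take pairwise distinct values. Two of them cannot agree
on all of $aS$, because $aS$ generates $A$. So the subset of $aS$ where they
agree is empty or a coset of a proper definable subgroup of $S$. As $S$ is
connected, $\rk X=\rk S$.

Let $x\in X$. Its generalized eigenspaces are the $V_\chi$, so $C_G(x)$
preserves them and centralizes $y_s$ for every $y\in A$. By Lemma \ref{l:Ad},
$C_G(x)=C_G(A)$. This group lies between $S$ and the normalizer of $S$ in
$C_G(a)$, so Fact \ref{f:rank}(2) gives
\[ C_G^\circ(x)=S\qquad\text{for all }x\in X(a,S). \]
Also $X$ meets each conjugacy class in a finite set, by Lemma
\ref{l:abelian}. Thus every nonempty fiber of the map $X\times G\to G$,
$(x,g)\mapsto x^g$, has rank $\rk S$, and its image $X(a,S)^G$ is generic in
$G$.

The same applies to the pair $(1,T)$. As $G$ is connected, there are $g\in G$
and $x\in X(a,S)\cap X(1,T)^g$. Then $S=C_G^\circ(x)=T^g$. In particular
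$x\in S\cap aS$, so $a\in S$.
\end{proof}

Call a subgroup of $G$ \emph{full} if it is definable, connected, and contains
a Borel subgroup of $G$.

\begin{corollary}\label{c:cover}\leavevmode
\begin{enumerate}
\item The Borel subgroups of $G$ are conjugate and cover $G$, and $C_G(T)=T$.
\item For every $a\in G$, the group $C_G^\circ(a)$ is full and contains $a$.
\item Every Borel subgroup of a full subgroup is a Borel subgroup of $G$.
\item If $N_G(T)=T$, then every full subgroup is self-normalizing.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two parts follow from Proposition \ref{p:cover}; note that if $a$
centralizes $T$, we may take $S=T$. Conjugacy of Borel subgroups inside a full
subgroup $M$ gives (3). It also gives (4), since by the Frattini argument
$N_G(M)\subseteq M\,N_G(B)$ for a Borel subgroup $B$ of $M$.
\end{proof}

The next lemma links the two conclusions of the main theorem.

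\begin{lemma}\label{l:link}
If $G$ has a noncentral involution $i$, then $i\in N_G(M)\setminus M$ for some
full subgroup $M$.
\end{lemma}

\begin{proof}
As $G$ is connected, the class $i^G$ is infinite. By Lemma \ref{l:abelian} its
elements cannot all commute, so $i$ fails to commute with some involution $j$.
Then $i$ inverts $ij$ without centralizing it. Take $M=C_G^\circ(ij)$.
\end{proof}

\section{A minimal counterexample}\label{s:main}

\begin{theorem}\label{t:main}
Under Hypothesis \ref{h}, the Borel subgroups of $G$ are self-normalizing, and
every involution of $G$ is central.
\end{theorem}

By Lemma \ref{l:unip}, this implies the main theorem.

\begin{proof}
The second assertion follows from the first, by Corollary \ref{c:cover}(4) and
Lemma \ref{l:link}. So let $G$ have minimal rank among the groups satisfying
Hypothesis \ref{h} with $N_G(T)\ne T$.

The center $Z$ of $G$ lies in $C_G(T)=T$. Since solvable subgroups of $G/Z$
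have solvable preimages, $T/Z$ is a Borel subgroup of $G/Z$, and its
normalizer is $N_G(T)/Z$. So $G/Z$ is again a counterexample, by Lemma
\ref{l:Ad}. By minimality $Z$ is finite, and then $G/Z$ is centerless because
$G$ is connected. We may therefore assume that $Z=1$. Centralizers of
nontrivial elements are now proper subgroups. By minimality and Corollary
\ref{c:cover}(4),
\begin{equation}\tag{$\star$}
N_L(K)=K\quad\text{whenever $K\le L$ are full subgroups and $L\ne G$.}
\end{equation}

\begin{claim}\label{c:coset}
Let $M$ be full and $g\in N_G(M)\setminus M$. Then $C_M(g)$ is finite and
$gM=g^M$. If $g$ is an involution, then $g$ inverts $M$, and $M$ is a Borel
subgroup.
\end{claim}

\begin{verification}
Suppose that $C_M(g)$ is infinite, and let $S\ne1$ be a Borel subgroup of it.
Put $L=C_G^\circ(S)$ and $K=C_M^\circ(S)$. A Borel subgroup of $M$ containing
$S$ is abelian, so it lies in $K$, and $K$ is full. Likewise, a Borel subgroup
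of $C_G(g)$ containing $S$ lies in $L$, so $g\in L$ by Proposition
\ref{p:cover}. But $g$ normalizes $K$ and $g\notin K$, contrary to $(\star)$.

So $C_M(g)$ is finite, and $g^M$ is generic in $gM$. The same holds for every
element of $gM$, so $gM$ is a single $M$-class. If $g$ is an involution, then
$(gm)^2=1$ for all $m\in M$. Thus $g$ inverts $M$, and $M$ is abelian.
\end{verification}

\begin{claim}\label{c:inv}
$G$ has an involution.
\end{claim}

\begin{verification}
Choose $w\in N_G(T)$ of prime order $p$ modulo $T$. As $w^p$ lies in the finite
group $C_T(w)$, the order of $w$ is finite and divisible by $p$. As $w$ is
conjugate into $T$, the finite $p$-group $\{t\in T:t^p=1\}$ is nontrivial. The
element $w$ acts on it with order dividing $p$, and so fixes some $a\neq1$.

By $(\star)$, $w\notin C_G^\circ(a)$. Hence $a\notin C_G^\circ(w)$, for
otherwise a Borel subgroup of $C_G(w)$ would contain both $a$ and $w$. Now
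apply Claim \ref{c:coset} to the cosets $a^{\pm1}C_G^\circ(w)$ and $wT$.
Writing $\sim$ for conjugacy, we get
\[ a\sim aw\sim w\sim a^{-1}w\sim a^{-1}. \]
Say $a^g=a^{-1}$, and let $B$ be a Borel subgroup containing $g$. If $G$ has no
involutions, then squaring is injective on $B$. It is then surjective on the
definable subgroup $C_B(a)$, by rank and degree. As $g^2\in C_B(a)$, we find
$g\in C_B(a)$. So $a$ is an involution after all.
\end{verification}

\begin{claim}\label{c:TI}
For $x\ne1$, the group $T_x:=C_G^\circ(x)$ is the only Borel subgroup
containing $x$. Each Borel subgroup contains exactly one involution.
\end{claim}

\begin{verification}
By Claim \ref{c:inv}, Lemma \ref{l:link} and Claim \ref{c:coset}, we may assume
that $T$ is inverted by an involution $i\notin T$. Let $1\ne t\in T$. Then $i$
normalizes $C_G^\circ(t)$, and lies outside it by $(\star)$. So
$C_G^\circ(t)=T$ by Claim \ref{c:coset}. The first assertion follows, since the
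Borel subgroups are conjugate and cover $G$.

The group $T$ contains a conjugate of $i$. Any involution of $T$ commutes with
$i$, so it normalizes $T_i$. As $T\cap T_i=1$, it inverts $T_i$ by Claim
\ref{c:coset}. The product of two involutions of $T$ therefore lies in
$T\cap C_G(T_i)=T\cap T_i=1$.
\end{verification}

For an involution $i$, let $i^\perp$ be the set of involutions other than $i$
which commute with $i$.

\begin{claim}\label{c:perp}
Let $i$ and $j$ be involutions.
\begin{enumerate}
\item $i^\perp\cap j^\perp\ne\emptyset$.
\item If $j\in i^\perp$, then $j$ inverts $T_i$, and $i^\perp=jT_i=j^{T_i}$.
\item If $j\in i^\perp$, then $G=C_G(i)\,T_j\,T_i$.
\end{enumerate}
\end{claim}

\begin{verification}
(1) There is more than one involution, so it suffices to treat the case
$i\ne j$. Both $i$ and $j$ normalize $T_{ij}$, so they commute with its unique
involution $u$. Neither equals $u$, since otherwise both would lie in $T_{ij}$.

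(2) Each element of $i^\perp$ normalizes $T_i$ and lies outside it, so it
inverts $T_i$. Hence $i^\perp\subseteq jC_G(T_i)=jT_i=j^{T_i}\subseteq i^\perp$,
by Claim \ref{c:coset}.

(3) Let $g\in G$. By (1) and (2), some $j^t$ with $t\in T_i$ lies in
$(i^g)^\perp$. Then $i^{gt^{-1}}$ and $i$ both lie in $j^\perp$. By (2) again,
$i^{gt^{-1}}=i^s$ for some $s\in T_j$. Thus $g\in C_G(i)\,st$.
\end{verification}

Since $G\ne T$, the Zariski closure $\overline G$ is connected and not
solvable. So there is a surjective morphism $\pi\colon\overline G\to H$ onto a
simple algebraic group $H$ of adjoint type, and $\pi(G)$ is dense in $H$.

\begin{claim}\label{c:SO3}
The group $\pi(T)$ is an infinite subgroup of a torus, and $H\cong\SO_3(k)$.
\end{claim}

\begin{verification}
The conjugates of $\pi(T)$ cover $\pi(G)$. By Fact \ref{f:alg}(3), $\pi(T)$
contains an element whose connected centralizer in $H$ is a maximal torus. Such
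an element is nontrivial. Being connected and abelian, $\pi(T)$ is infinite and
lies in that torus.

Let $r$ be the dimension of a maximal torus of $H$. As $T_i$ has finite index
in $C_G(i)$, Claim \ref{c:perp}(3) covers $\pi(G)$ by finitely many translates
of a product of three tori. Hence $\dim H\le 3r$, so $H$ has at most $r$
positive roots. Every positive root is then a simple root, and since the root
system is irreducible, $r=1$. Thus $H\cong\PGL_2(k)\cong\SO_3(k)$.
\end{verification}

We finish in the projective plane $\mathbb P^2(k)$ on which $\SO_3(k)$ acts.
Every involution $i$ of $G$ inverts a Borel subgroup, so $\pi(i)\ne1$ by Claim
\ref{c:SO3}. Thus $\pi(i)$ is a half-turn. It is determined by its axis, a
\emph{non-isotropic} point $p_i\in\mathbb P^2(k)$, and its $(-1)$-eigenspace
gives the line $\ell_i$ orthogonal to $p_i$. Call the points $p_i$ and the
lines $\ell_i$ \emph{special}.

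If $j\in i^\perp$, then $ij$ is an involution, so $\pi(i)$ and $\pi(j)$ are
distinct commuting half-turns, and $p_j\in\ell_i$. Claim \ref{c:perp}(1) now
shows that the line through two special points is special, and that two special
lines meet in a special point. By Claims \ref{c:perp}(2) and \ref{c:SO3}, each
special line carries infinitely many special points. Taking two such points on
each of two special lines, away from their intersection, we get four special
points with no three collinear.

Choose affine coordinates in which these four points are $(0,0)$, $(1,1)$ and
the points at infinity of the two axes. The line at infinity is special. Hence
so is the parallel to a special line through a special affine point. The
definable set
\[ F=\{\lambda\in k:(\lambda,0)\text{ is special}\} \]
therefore contains $0$ and $1$. If $\lambda,\mu\in F$, then $(\lambda,1)$ and
$(\mu,1)$ are special. The line through $(\lambda,1)$ parallel to the line
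joining $(0,0)$ and $(\mu,1)$ is then special, and it meets the horizontal axis
at $(\lambda-\mu,0)$. So $F$ is an additive subgroup, and $F=k$ by Fact
\ref{f:rank}(1).

Every point of the horizontal axis, including its point at infinity, is thus
special, and so non-isotropic. But $k$ is algebraically closed, so every line
of $\mathbb P^2(k)$ contains an isotropic point. This contradiction proves
Theorem \ref{t:main}.
\end{proof}

The argument does not decide whether a group as in the main theorem exists.
Without an element of $N_G(T)\setminus T$, the analysis of this section has
nothing to start from.

\end{document}
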